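\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\def\case#1{\medskip\noindent{\bf Case} {\em #1}:}
\def\step#1{\medskip\noindent{\em #1 Step.}}
\def\claim#1#2{\medskip\noindent{\bf Claim #1} {\it #2}\medskip}
\def\Ent{\mathbf{H}}

\begin{document}
\title{Fat Preorder and the Length of Ancestry Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider labeling the nodes of a rooted $n$-node tree so that two labels
alone reveal whether one node is an ancestor of the other. The optimum label
length was known to lie between $\log n+\log\log n-O(1)$ and
$\log n+2\log\log n+O(1)$. This paper shows that neither bound is tight.
Labels of $\log n+1.9\log\log n+O(1)$ bits suffice for all trees, and every
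scheme needs $\log n+(3/2-o(1))\log\log n$ bits. The upper bound starts from
Gabow's fat preorder numbering, and replaces the low-order digits of interval
endpoints by small pieces that are shared among descendants. It gives a
partial order with $O(n\log^{1.9}n)$ elements that contains every $n$-node
tree.
\end{abstract}

\section{Introduction}
Testing ancestry is one of the oldest problems on labeling schemes
\cite{KNR}. It arises in indexing XML documents, where the structure of a
document must be queried from index entries alone \cite{AAKMR}. It also
arises in the construction of universal partial orders \cite{FK}.

To be precise, an {\it ancestry labeling scheme} for $n$-node trees is a set
$U$ of labels with a binary relation on $U$. For every rooted tree on $n$
nodes it must be possible to give the nodes distinct labels, so that the
relation holds for the labels of $x$ and $y$ exactly when $x$ is an ancestor
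of $y$. The {\it length} of the labels is $\lceil\log|U|\rceil$.

Labeling each node by its interval of preorder numbers gives length $2\log n$
\cite{KNR}. This was reduced to $\log n+O(\log n/\log\log n)$ \cite{TZ} and
$\log n+O(\sqrt{\log n})$ \cite{AAKMR}. Fraigniaud and Korman were the first
to achieve $\log n+O(\log\log n)$. The best previous bound is
$\log n+2\log\log n+O(1)$, given by Dahlgaard, Knudsen and Rotbart \cite{DKR}
and in the journal version of Fraigniaud and Korman's paper \cite{FK}. The best
previous lower bound, $\log n+\log\log n-O(1)$, is due to Alstrup, Bille and
Rauhe \cite{ABR}. So the least possible $|U|$ was known to be between
$n\log n$ and $n\log^2n$, up to constant factors, and it was open whether
either is the right answer. For comparison, adjacency in trees takes
$\log n+O(1)$ bits \cite{ADK}, and routing takes
$\log n+\Theta((\log\log n)^2)$ bits \cite{GJL,Li}.

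We show that neither is the right answer. The smallest scheme satisfies
\[ n\log^{3/2-o(1)}n\ \le\ |U|\ =\ O(n\log^{1.9}n). \]
Our labels are sets of integers and our relation is containment, so the upper
bound gives a universal partial order for trees. The lower bound holds even if
the labels need only reveal whether two nodes are comparable. We do not
determine the exact exponent of $\log n$. Also our concern is only the number
of labels. The constants are large, and we make no claim about decoding time.

The starting point is the fat preorder numbering that Gabow introduced to find
nearest common ancestors in a growing tree \cite{G}. A subtree of size $s$ gets
an interval whose length is a superlinear power of $s$. This leaves room for
unused guard intervals, and for rearranging a small subtree without informing
its ancestors. Gabow spends the room on insertions. We spend it on making sets
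easy to describe, and as in his multi-level algorithms we work at a
granularity that depends on the size of the subtree. The schemes of
\cite{FK,DKR} also spend room this way, by rounding the endpoints of
intervals. Each of the two endpoints then costs $\log\log n$ bits.

The new ingredient is a different way to adjust the size of a set. A node
holds a few small pieces of irregular lengths, and it obtains the correct
sizes for its two children by choosing which pieces go to which child. A piece
is used this way for several generations. A descendant must record the pieces
it holds, but not where the others went. This is cheaper than recording two
endpoints.

The paper proceeds as follows. Section \ref{FatSec} gives the version of fat
preorder that we need. Section \ref{HandSec} introduces the small pieces.
Section \ref{PathSec} combines the two and proves the upper bound. Section
\ref{LowerSec}, which can be read independently, proves the lower bound.
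Appendix \ref{SumApp} proves a lemma on random subset sums.

\paragraph*{Terminology}
Logarithms are binary unless a base is shown. Throughout the paper $L=\log n$,
$J=\log L$, and $n$ is sufficiently large. An interval $[a,b)$ is a set of
integers. A {\it dyadic} interval has the form $[a2^k,(a+1)2^k)$. A node is an
ancestor of itself. $\Ent$ denotes Shannon entropy and $h_2$ the binary
entropy function.

\section{Fat preorder with guards}
\label{FatSec}
This section defines the fat size of a subtree. It then gives a simple but
wasteful procedure to place subtrees in a union of intervals.

Attach a new leaf to each node of the given tree, and then make the tree
binary in the usual way. This gives a full binary tree with $n$ leaves that
contains the given ancestry relation. We will assign each of its nodes a
nonempty set of integers, so that the two children of a node get disjoint
subsets of its set. Then distinct nodes get distinct sets, and ancestry is
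containment. The goal is to draw the sets for all trees from one small family.

Let $s(v)$ be the number of leaves descending from $v$. The smaller child of a
node is {\it light} and the other is {\it heavy} (break ties arbitrarily)
\cite{HT}. The {\it fat size} of $v$ is
\[ f(v)=\lfloor s(v)\,\phi(s(v))\rfloor,\qquad
   \phi(s)=s^{1/L}\min\{s,L^2\}^{1/J}. \]
Thus $s(v)\le f(v)\le 8s(v)$.

Fix a large even constant $B$, and let $D$ be the least power of two with
\begin{equation}\label{DEqn} D^{4B-5}\ge 3L. \end{equation}
Lengths will be viewed as numbers in base $D$. Since $\log D=\Theta(J)$, any
polynomial in $J$ is $D^{o(1)}$. An {\it exponent} of $D$ that is written
$O(1)$ never depends on $B$, so we can assume $B$ is much larger. Define
\[ \lambda(v)=\lfloor\log_D s(v)\rfloor-3B. \]
The {\it unit} $u(v)$ is $D^{\lambda(v)}$ if $\lambda(v)>0$, and 0 otherwise.
For a light child $v$ with parent $p$ and sibling $v'$, the {\it slack} is
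$\sigma(v)=f(p)-f(v)-f(v')$.

\begin{lemma}\label{SlackLemma}
Every slack is nonnegative. If $0<\lambda(v)<B$ then
$\sigma(v)\ge D^{\lambda(v)+3}$. If $\lambda(v)\ge B$ then
$\sigma(v)\ge D^{\lambda(v)-B+5}\,(1+\lambda(p)-\lambda(v))$.
\end{lemma}

\begin{proof}
Since $\phi\ge1$ is increasing,
$\sigma(v)\ge\lfloor s(v)\ln(\phi(s(p))/\phi(s(v)))\rfloor$. Recall
$s(v)\ge D^{\lambda(v)+3B}$. If $\lambda(v)<B$ then $2s(v)\le L^2$, so the
logarithm is at least $(\ln 2)/J$. In all cases it is at least
$\ln(s(p)/s(v))/L\ge(1+\lambda(p)-\lambda(v))/3L$, and we apply (\ref{DEqn}).
\end{proof}

A {\it core} is an interval $[\alpha,\beta)$ from which some disjoint dyadic
subintervals, its {\it holes}, have been removed. It is {\it $i$-aligned} if
$\alpha$, $\beta$ and the ends of its holes are multiples of $D^i$. We never
divide a core at a point interior to a hole.

A {\it line of grain $y\ge0$} is a sequence of at most $D$ disjoint nonempty
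$y$-aligned cores, called {\it pieces}. Each piece is read in increasing order
unless stated otherwise. The last $D^y$ elements of a piece are its
{\it guard}, and the other elements are {\it usable}. A {\it segment} consists
of consecutive usable elements of the line, plus the guards between them.

Suppose nodes $v_1,\ldots,v_r$ have disjoint subtrees and $\lambda(v_i)\le y$.
A node of these subtrees is {\it terminal} if it is a highest node that is a
leaf or has $s\le D^{y-1}$. For a terminal $w$ let $g(w)=f(w)+3u(w)$. For a
node $w$ above the terminals let $g(w)$ be the sum of $g$ over its children,
plus $2u(w)$ if $w$ is light or is some $v_i$. The following procedure,
{\it plain placement}, works on any line of grain $y$ with $\sum_i g(v_i)$
usable elements.

\begin{quote}
Give $v_1,\ldots,v_r$ consecutive segments with $g(v_1),\ldots,g(v_r)$ usable
elements, and proceed top-down. A node $w$ that is light, terminal or some
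$v_i$ first shrinks its segment so both ends are multiples of $u(w)$ (if
$u(w)>0$). A nonterminal gives the first $g(v)$ usable elements to its light
child $v$ and the rest to its heavy child. A terminal whose segment contains a
guard exchanges its segment for that guard.
\end{quote}

\begin{lemma}\label{PlainLemma}
Each terminal $w$ receives a core of size at least $f(w)+u(w)$, which is
$\lambda(w)$-aligned if $\lambda(w)>0$. Each $v_i$ has
$s(v_i)\le g(v_i)\le 9s(v_i)$ and $g(v_i)\le f(v_i)+D^2u(v_i)$.
\end{lemma}

\begin{proof}
Shrinking loses at most $2u(w)$ elements. A segment with no guard lies in one
piece. A guard is a $y$-aligned interval of size $D^y\ge f(w)+u(w)$. This
proves the first assertion. Sizes fall from less than $D^{y+3B+1}$ to
$D^{y-1}$, so a leaf has $O(J)$ ancestors that shrink their segments. Since
$u(w)\le s(w)D^{-3B}$, their units sum to $O(J)s(v_i)D^{-3B}$ over the subtree
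of $v_i$. This sum is 0 if $u(v_i)=0$. The fat sizes of the terminals sum to
at most $f(v_i)$.
\end{proof}

A terminal $w$ keeps only an aligned part of its core, of size between
$f(w)+u(w)$ and $f(w)+2u(w)$. If $\lambda(w)<B$ we finish its subtree by the
same rule, giving each light child $v$ the next $f(v)+2u(v)$ elements. Lemma
\ref{SlackLemma} provides the room, and we count these nodes as part of the
plain placement. A terminal with $\lambda(w)\ge B$ is passed to the algorithm
of Section \ref{PathSec}.

Plain placement rounds to $3B$ significant digits, but the slack only pays for
rounding to about $4B$ digits. So it can only be used for exceptional parts of
the tree. The next section supplies the missing $B$ digits.

\section{Hands and holes}
\label{HandSec}
A {\it batch of digit $i$} is an $i$-aligned interval of length $D^{i+2}$. A
{\it pattern} divides it into $m\le\log D$ intervals called {\it atoms},
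followed by one long interval, the {\it blank}. The length of an atom is $D^i$
times an integer between 1 and $D$. We will fix a constant number $A$ of
patterns, in cyclic order, and a set $R\subseteq[0,D)$ containing 0.

A {\it hand of digit $i$} is drawn from $A$ batches of digit $i$. They have
{\it ages} $1,\ldots,A$ and cyclically consecutive patterns. The hand contains
$m/2^t$ atoms of the batch of age $t$. It also contains a {\it patch}, an
initial part of the blank of age 1 with length in $D^iR$. So a hand has at
most $D^{i+2}$ elements. Its {\it shape} is its description apart from the
positions of its batches. Fix one shape and call it {\it standard}.

To {\it halve} a hand, add a whole new batch of age 0, with the next pattern.
Choose half the atoms of each age $0,\ldots,A-1$, and a patch in the new
blank. With ages increased by 1 these form the {\it first hand}. The other
halves, with an empty patch, form the {\it second hand}. What remains is
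{\it scrap}: the atoms of age $A$, the old patch and the rest of the new
blank. Appendix \ref{SumApp} proves the following.

\begin{lemma}\label{HandLemma}
For an absolute constant $A$ and all large $D$, we can choose $m$, the
patterns and $R$ so that:

(i) Any hand of digit $i$ can be halved so the size of the first hand is any
prescribed multiple of $D^i$, modulo $D^{i+1}$.

(ii) There are at most $D^{1.59}$ shapes of hands, $D^{1.001}$ ways to halve a
given hand, and $D^{0.001}$ shapes of scrap.
\end{lemma}

Suppose we halve one hand of each digit $y,\ldots,z-1$, in this order. By (i),
the total size of the first hands can be made any multiple of $D^y$ modulo
$D^z$. The same holds for the total size of everything else. A digit handled
this way contributes a factor $D^{1.59}$ to the number of sets, whereas two
endpoints would contribute $D^2$.

The positions of the batches must cost almost nothing. So we take them from
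places with very round addresses. Let $\eta=\lceil\sqrt J\,\rceil$. All our
cores will have at most $\eta$ holes. To {\it cut a hole} of length $2^l$ from
a core $C$, choose $k$ with $2^{k+1}\le|C|/(2\eta+2)<2^{k+2}$. Then $C$
contains a dyadic interval of length $2^{k+1}$. The hole starts at the
midpoint of this interval, an odd multiple of $2^k$. Call $k$ its {\it rank}.
We will always have
\begin{equation}\label{RankEqn} \log D\le k-l=O(J). \end{equation}
Say a hole of rank $k$ is {\it near} a point $\alpha$ if its start is joined
to $\alpha$ by a core of size $O(\eta2^k)$ that has at most $\eta$ holes, each
satisfying (\ref{RankEqn}).

\begin{lemma}\label{NearLemma}
Fix $k$ and $\lfloor\alpha/2^k\rfloor$. There are $D^{o(1)}$ possibilities for
a hole of rank $k$ near $\alpha$. There are $D^{o(1)}$ possibilities for the
set of holes of rank $\ge k$ in a core of size $O(\eta2^k)$ with an end at
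$\alpha$.
\end{lemma}

\begin{proof}
Walk along the core from $\alpha$. Holes of rank $<k$ have total length at
most $\eta2^k$. So the walk passes $O(\eta)$ multiples of $2^k$ before it
meets the next hole of rank $\ge k$. If that hole starts at one of these
multiples, or at the next one, it has $O(J)$ possible lengths by
(\ref{RankEqn}). Otherwise we are walking downward and the hole has length
$\ge2^k$. Its upper end is then one of the multiples, and the lowest 1-bit of
that end gives its length. Thus there are
$(\eta J)^{O(\eta)}=D^{o(1)}$ possibilities in all.
\end{proof}

\section{Labeling a heavy path}
\label{PathSec}
This section gives the recursive algorithm that assigns the sets. We first
state the algorithm, then show that it never runs out of room, and finally
count the sets.

The input is a node $r$, a {\it level} $H\ge B$, and a set called the
{\it purse}. Writing $M_h=D^{h+2B}$, we require $\lambda(r)\le H$ and
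$s(r)\ge M_H$. The purse has size $O(s(r))$ and at least
\begin{equation}\label{ReserveEqn} f(r)+D^{H-B+4}. \end{equation}
It consists of a core $[\alpha,\beta)$, at most one hand of each digit in
$[H-B,H)$, and scrap of size $D^{H+O(1)}$. Here $\alpha$ is a multiple of
$D^{H-1}$, while $\beta$ and the ends of the holes are multiples of $D^H$. A
terminal $w$ of plain placement is such an input, with $H=\lambda(w)$ and no
hands or scrap. So is the root of the tree, with a core $[0,N)$, $N\le9n$.

Follow heavy children from $r$ to the first node with $s<M_H$, called the
{\it tail}. By the {\it children} we mean the light children of the nodes
above the tail, listed top-down, followed by the tail. The size of a child
means its value of $s$. The algorithm pays the children out of the purse in
this order.

\paragraph*{Classifying the children}
A child will be either {\it plain} or {\it exact}. An exact child has a level,
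and is processed recursively. Plain children go to plain placement.

Let $m_0=D^{H+B/2+4}$. Consider each maximal run of light children of size
$<M_H$. Divide it greedily into groups, closing a group as soon as its total
size is $\ge m_0$. In the first run that has three closed groups, let
$X_0,X_1,X_2$ be the first three. (They will be used to make $\beta$ a rounder
number.) Start by declaring these children plain:

\medskip
(a) the tail, the children of $X_0,X_1,X_2$, and all children of size $<m_0$
that precede $X_0$ (all children of size $<m_0$, if there is no $X_0$);

(b) all light children with $\lambda<B$ or $\lambda\le H-D^B$.

\medskip\noindent
There are at most $D^{B+1}+1$ runs. A run with fewer than three closed groups
contributes at most $5m_0$ to (a). So the children in (a) have total size at
most $8M_H$.

Put a dummy exact child of level $H$ at the start of the list. Then execute
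the following for $h=H,H-1,\ldots,B$.

\begin{quote}
Make every unclassified child with $\lambda=h$ exact, with level $h$. Scan
outward in both directions from each exact child of level $h$. A scan stops
when it has passed children of total size $\ge M_h$, or when it reaches an
exact child or the end of the list. It also stops when it reaches an
unclassified child of size $\ge M_h$; that child is {\it raised}, i.e., made
exact with level $h-1$. The children that a scan passes become plain.
\end{quote}

An exact child $v$ of level $h$ has $\lambda(v)\le h$ and $s(v)\ge M_h$. One
scan makes new plain children of total size $<2M_h$. Define the
{\it bottom digit} of level $h$ as
\[ b(h)=h-B+\lfloor\log_D(H-h+1)\rfloor. \]
By (b), the level of any exact child satisfies $0\le b(h)\le h$.

The plain children between consecutive exact children, of levels $h'$ and $h$,
form a {\it stretch}. It is {\it long} if its total size is
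$\ge D^{\max\{h,h'\}+4}$, and {\it short} otherwise. A short stretch has
$|h-h'|\le1$. In proof, if the levels differ by 2 or more then the scan from
the higher child crosses the stretch and reaches the other child while it is
unclassified. It either raises that child or makes it plain, a contradiction.
The children after the last exact child form the {\it final stretch}.

\paragraph*{Paying the children}
Let $v$ be the next exact child and $h$ its level. Let $Y$ be the stretch
before $v$, and $h'$ the level of the preceding exact child. We execute three
steps.

\step{Mint} Consider $v$ and the next $A$ exact children, stopping early at a
long or final stretch. Let $v^*$ be the largest of these. Their levels are
within $A$ of $h$. In the steps below each of them, say $w$, takes the next
$f(w)\pm D^{h+O(1)}$ elements of the core, and short stretches take none. So
we know the part of the core that $v^*$ will take, up to an error much smaller
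than $s(v^*)$. Cut a hole of length $D^{h+A+7}$ from the middle third of that
part. This hole is the {\it mint}. At fixed aligned offsets it contains $2A+2$
batches of each digit in $[h-B,h)$, and a {\it filler} interval of length
$D^{h+6}$. The mint stays in the purse until it is paid out. (If $Y$ is long
it takes part of the core before $v$ does. That part does not depend on the
position of the mint, so we compute it first.)

\step{Stretch} Skip this step if $Y$ is empty. Let $y$ be the maximum of
$b(h')$, $b(h)$ and the values $\lambda(w)$, $w\in Y$. Let $\mu$ be
$D^{y+1}+\sum_{w\in Y}g(w)$, rounded up to a multiple of $D^y$. Discard the
hands of digits $<y$. Remove from the purse a line of grain $y$ and size
$\mu$, and apply plain placement to $Y$. The line has three parts, which
depend on a digit $z\ge y$ specified below.

The {\it old change} comes first. It consists of hands of the purse, in order
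of increasing digit. Next is the {\it middle}. Last is the {\it new change},
which lists the digits $i=z-1,\ldots,y$ in decreasing order. For digit $i$,
take a standard hand from the mint and halve it, using one more batch of the
mint. The purse keeps the first hand. The second hand and the scrap go to the
line. Within a digit, pieces are ordered by position. Lemma
\ref{HandLemma}(i) lets us choose the halvings so that the middle has the form
required in the following cases.

\case{$Y$ is short} Let $z=\max\{y,\min\{h,\lfloor\log_D\mu\rfloor-3\}\}$. The
old change consists of the hands of digits $<z$. The middle is an initial part
of the filler whose length is a multiple of $D^z$. Note
$\mu<D^{\min\{z,h\}+6}$. If $z>y$ the two kinds of change have total size at
most $4D^{z+1}\le\mu$, and if $z=y$ they are empty.

\case{$Y$ is long and does not contain $X_0$} Let $z=\max\{y,h\}$. The old
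change consists of all the hands. Round $\alpha$ up to a multiple of $D^y$.
The middle is the part of the core in $[\alpha,\alpha')$, for a multiple
$\alpha'$ of $D^z$.

\case{$Y$ contains $X_0,X_1,X_2$} Such a stretch is long. Proceed as in the
previous case, except for the middle. Cut two holes $Z_1,Z_2$ from the core,
of lengths $D^{H+1}$ and $D^{H+B/2+1}$. The middle has five pieces,
\[ [\alpha,\alpha_1),\quad Z_1,\quad
   [\beta',\beta)\text{ in decreasing order},\quad Z_2,\quad
   [\alpha_1,\alpha'), \]
where an interval denotes its intersection with the core. Choose a multiple
$\alpha_1$ of $D^H$ so the segments for $X_0$ end inside $Z_1$. Choose a
multiple $\beta'$ of $D^{H+B/2}$ so the segments for $X_1$ end inside $Z_2$.
This is possible since each group has size $\ge m_0$. Observe that no child's
segment meets two of the three pieces taken from the core. From now on the
core ends at $\beta'$, and we say it has been {\it trimmed}.

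\step{Split} Discard the hands of digits $<b(h)$. Take a standard hand from
the mint for each digit in $[b(h),h)$ that has no hand. Halve the hands of all
digits in $[b(h),h)$, using batches of the mint. The purse keeps the first
hands, its original scrap, and the part of the core above some multiple of
$D^h$. Everything else goes to $v$. By Lemma \ref{HandLemma}(i) we can make
$v$'s share at least $f(v)+D^{h-B+4}$, with excess less than $D^{b(h)}$. The
share consists of a core, the second hands, and a remainder that we call $v$'s
scrap. This remainder is the scrap of the halvings, the unused part of the
mint, and possibly one hand of digit $h$. Process $v$ recursively with this
purse and level $h$.

\medskip
For the final stretch, define $y$ as above with $b(H)$ in place of $b(h)$.
Discard the hands of digits $<y$. The line consists of the other hands in
order of increasing digit, then the core, then the scrap. Each piece is shrunk
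to be $y$-aligned. Apply plain placement.

It remains to name the sets for the heavy path. The parent of an exact child
gets the purse as it is just before the Split Step. The parent of a plain
light child $w$ gets the purse minus everything discarded or paid out before
$w$'s segment.

\begin{lemma}\label{CorrectLemma}
The algorithm can be carried out, and the children of every node get disjoint
nonempty subsets of its set.
\end{lemma}

\begin{proof}
The assertion about subsets is clear from the construction. Every line has
$O(J)$ pieces, so its guards have total size at most $D^{y+1}$. We check
alignment, room and the number of holes.

A mint cut for level $h$ leaves the core with $v^*$, before the next long or
final stretch. Until then all levels are $\le h+A$. So the ends of all holes
are multiples of the power of $D$ in use. After a Split Step or a long stretch
for level $h$, $\alpha$ is a multiple of $D^h$. Levels change by at most 1
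across a short stretch and never exceed $H$. Hence every recursive call gets a
properly aligned purse. Inequality (\ref{RankEqn}) holds since the core from
which a mint is cut has size between $D^{h+2B-O(1)}$ and $D^{h+3B+O(1)}$. The
same is true for $Z_1,Z_2$, with $H$ in place of $h$.

Next consider room. The value $f(r)$ is the sum of the fat sizes of the
children plus the slacks of the light ones. Call an element {\it lost} if it
is discarded, or paid out in excess of the fat sizes. We show the slacks and
the term $D^{H-B+4}$ of (\ref{ReserveEqn}) cover all losses. This leaves the
tail at least $M_H/2$ elements, far more than the hands and scrap, so the core
is never exhausted.

A stretch of grain $y$ loses at most $D^{y+2}$ elements beyond the values $g$.
Charge this to a child that determines $y$, preferring an exact child and
using the dummy for $b(H)$. With Lemma \ref{PlainLemma}, a plain child $w$ is
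now charged at most $D^3u(w)\le s(w)D^{3-3B}$. The parent $p$ of a light child
has $\lambda(p)\ge H-B$. So Lemma \ref{SlackLemma} shows that a child in (b)
pays its charge from its own slack.

Pass the charges in (a) to the dummy, and pass the charge of any other plain
child to the exact child whose scan classified it. The dummy is charged at
most $10M_HD^{3-3B}+2D^{H-B+2}\le D^{H-B+4}$. Any other exact child of level
$h$ is charged at most $2D^{b(h)+4}$, including the losses in its Split Step.
An exact child $v$ that was not raised has $h=\lambda(v)$. It gives rise to at
most two raised children on each lower level. Since
$D^{b(h)}\le D^{h-B}(H-h+1)$, the total charge to $v$ and these children is at
most
\[ 3D^{h-B+4}(H-h+1)\ \le\ 3(B+1)D^{h-B+4}(1+\lambda(p)-\lambda(v))
   \ \le\ \sigma(v). \]

Finally consider the holes of the input core $C$. Let $r=r_0,r_1,\ldots$ be
the nodes of the successively enclosing calls, so $s(r_i)\ge2s(r_{i-1})$. The
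call for $r_i$ cuts at most $A+3$ of the holes of $C$, and their ranks satisfy
$2^k=\Omega(s(r_{i-1})/\eta)$. So $C$ has $O(\log\eta)$ holes with
$2^k<4|C|$. By (\ref{RankEqn}) their total length is less than $|C|$. Two
holes with $2^k\ge4|C|$ would be at distance $\ge2|C|$, by the way the later
one was cut. Neither $C$ nor the other holes could fill this gap. So $C$ has
at most one such hole. The current call adds at most $A+3$ holes at any time.
Thus every core has $O(\log\eta)\le\eta$ holes.
\end{proof}

\paragraph*{Counting the sets}
We now bound the number of sets that the algorithm can produce, over all trees
with $n$ leaves.

\begin{lemma}\label{CountLemma}
All the sets belong to a fixed family of size $NL\,D^{3.591B+O(1)}$.
\end{lemma}

\begin{proof}
We omit factors $D^{O(1)}$ throughout. In particular a level, digit or grain
is free if it is within $O(B)$ of one already specified.

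We first show that the positions of holes and batches are free. Material from a
mint becomes scrap within $A$ further Split Steps, and a long stretch takes
all the hands. So any purse holding this material has its core starting within
the extent of the children considered in that Mint Step. These children are no
larger than $v^*$. Hence the mint is near the start $\alpha$ of the core. The
same holds for mints that still lie ahead in the core. The mints that supplied
the input scrap are near every point of the input core, and $Z_1,Z_2$ are near
every point of the core they were cut from. All these ranks are within $O(J)$
of $h\log D$, where $h$ is the current level or $H$. Every other hole of a
core $C$ has $2^k=\Omega(|C|/\eta)$. So Lemma \ref{NearLemma} applies to all
of them, once an end of the core is known.

The scrap of an input purse has $D^{0.001B}$ shapes. This follows from Lemma
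\ref{HandLemma}(ii), since the used part of the filler has $D^{O(1)}$ possible
lengths and there is at most one extra hand.

Call the place in a line where a set begins its {\it front}. The following
observation is the reason for the order of the change. Suppose the front is in
digit $i$ of the old change. The hands of lower digits are already gone. There
are $N/D^{h'}$ choices for $\alpha$, $D^{1.59(h'-i)}$ for the remaining hands,
and $D^i$ for the front within its hand. The product is at most
\begin{equation}\label{FrontEqn} N D^{0.59(h'-b(h'))}. \end{equation}

\case{The node is on the heavy path of a call} There are at most $L$ choices
for $H$, and $D^{0.001B}$ for the scrap. Given the start of the core there are
$D^{3B}$ choices for its end, or $D^{2.5B}$ once it has been trimmed.

If the front is in the old change, (\ref{FrontEqn}) counts the remaining
choices. The same calculation, with $h$ for $h'$, applies if the front is in
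the new change, or in the filler (take $i=z$). It also applies to a purse
between steps, since $b(h)\ge0$. If the front is at the start of the remaining
core there are $N$ choices.

We must also choose the level $h'$ or $h$. Before trimming, every exact child
has size $\ge m_0$, so its level is free. This gives $ND^{3B+0.59B}$ choices.
After trimming, at most $D^{B-w+1}$ levels $h$ have $h-b(h)=w$. They give
$ND^{2.5B+(B-w)+0.59w}\le ND^{3.5B}$ choices.

The front may also be in $Z_1$, $[\beta',\beta)$ or $Z_2$. There are $N/D^H$
choices for $\alpha_1$. The front and the end of the core then have
$D^H\cdot D^{3B}$, $D^{H+3B}$ and $D^{H+B/2}\cdot D^{2.5B}$ choices
respectively. Each product is $ND^{3B}$.

\case{The set is assigned by plain placement} Go up from the node to the first
node $w$ that shrank its segment, and let $\lambda=\max\{\lambda(w),0\}$.
There are at most $L$ choices for $\lambda$. The set is a segment with at most
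$D^{\lambda+3B+2}$ usable elements, and it ends at a multiple of $D^\lambda$.
If it lies in one piece there are $ND^{3B}$ choices. Otherwise $w$ is not
terminal, so the grain and the levels of the material in the segment are free.

Suppose the segment has several pieces but none comes from the core. It lies
in change and filler, or in scrap. Let $h$ be the level of this material ($H$
for scrap). Its mints have $2^k\ge D^{h+2B-O(1)}$, so by Lemma \ref{NearLemma}
there are $N/D^{h+2B}$ choices for their positions. There are at most
$D^{1.59B+1.001B}$ choices for the shapes, $D^h$ for the front and $D^{3B}$
for the end. The product is $ND^{3.591B}$.

Otherwise the segment meets exactly one piece that comes from the core. We
first count the choices up to the point where it enters that piece. There are
$N$ if the front is in the piece, and at most $ND^{0.59B}$ if it is in the old
change, by (\ref{FrontEqn}). If it is in $Z_1$ or $Z_2$ there are at most
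$(N/D^H)D^{H+B/2}$.

We claim the rest of the segment has $D^{3.001B}$ choices. This is clear if it
ends in the same piece. Suppose it continues into $Z_1$, $Z_2$ or the scrap.
For some $e$ the piece ends at a multiple of $D^e$, and the material that
follows has size $D^{e+O(1)}$. The ends of the piece and the segment have
\[ \max\{1,D^{\lambda+3B-e}\}\cdot\min\{D^{e-\lambda},D^{3B}\}=D^{3B} \]
choices, and the scrap has $D^{0.001B}$. Finally suppose the segment ends in
digit $i$ of the new change. If $i=h-1$ the same calculation applies with
$e=h$. If $i<h-1$ the segment contains most of a blank of digit $h-1$, so
$\lambda+3B+2\ge h$. There are $D^{\lambda+3B-h}$ choices for $\alpha'$,
$D^{1.001(h-i)}$ for the halvings of standard hands, and $D^{i-\lambda}$ for
the end. Since $h-i\le B$ this proves the claim.
\end{proof}

By (\ref{DEqn}), $D^{3.591B+O(1)}=O(L^{0.9})$ when $B$ is a large enough
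constant. Since $N\le9n$ we have proved the upper bound.

\begin{theorem}\label{UpperThm}
There is a family of $O(n\log^{1.9}n)$ sets whose containment order contains
every rooted $n$-node tree. So ancestry labels of
$\log n+1.9\log\log n+O(1)$ bits exist.\hfill$\Box$
\end{theorem}

The decoder need not be told $n$. We can round $n$ up to a power of two, and
pad the labels so that their length determines this power.

\section{The lower bound}
\label{LowerSec}
This section shows that somewhere inside any labeling scheme there is a
structure resembling a fat preorder. Subtrees own disjoint sets of labels,
whose sizes are proportional to the sizes of the subtrees up to an error of
about $1/L$. The labels above these subtrees must therefore record sizes very
accurately, and an entropy inequality bounds the cost of doing so.

Fix a scheme $U$. We can assume $|U|\le nL^2$. Call two nodes {\it related} if
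one is an ancestor of the other. Call two labels related if they are equal or
the scheme's relation holds in some direction. A tree {\it fits} a set
$G\subseteq U$ if its nodes can be given distinct labels from $G$ so that two
nodes are related exactly when their labels are.

Let $Q=\lfloor L/J^4\rfloor$. Define a random tree $T_x$ on $x$ nodes as
follows. If $x<\sqrt n$ it is a path. Otherwise it starts with a path of
$\lceil x/L\rceil$ nodes, its {\it stem}. Let $x'$ be the number of remaining
nodes. Choose $a\in[0,Q)$ uniformly and set
\[ x_0=\lfloor x'(Q+a)/3Q\rfloor,\qquad x_1=x'-x_0. \]
Attach independent copies of $T_{x_0}$ and $T_{x_1}$ to the bottom of the stem.
Note $x/4\le x_i\le2x/3$. Index the subtrees in this recursion by binary
strings $u$. Subtree $u$ has {\it depth} $|u|$, size $x_u$ and random choice
$a_u$. We only consider depths $O(J)$. The stems at any one such depth will
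have at most $2x/L$ nodes in all.

Let $2^{-t(G,x)}$ be the probability that $T_x$ fits $G$. For the rest of the
section fix $G\subseteq U$ and $\sqrt n\le x\le n$ to minimize
\[ \log\frac{|G|}{x}+\frac{t(G,x)-8J\log x}{L}, \]
and write $t=t(G,x)$. The pair $U,n$ has value $\log(|U|/n)-8J\le-6J$. Since
$|G|\ge x$ this implies
\begin{equation}\label{MinEqn}
x\ge n^{3/4},\qquad |G|/x\le|U|/n\le L^2.
\end{equation}
Minimality and $2^z\ge1+z\ln2$ show that for any $G'\subseteq U$ and any
subtree $v$ of depth $j$,
\begin{equation}\label{DenseEqn}
\frac{|G'|}{x_v}\ \ge\ \frac{|G|}{x}
\Bigl(1+\frac{(t-t(G',x_v)-16jJ)\ln2}{L}\Bigr).
\end{equation}

\begin{lemma}\label{tLemma}
$t\le100J$.
\end{lemma}

\begin{proof}
Fix $x_0,x_1$ so the tree fits $G$ with conditional probability $\ge2^{-t}$.
By (\ref{MinEqn}), each stem of depth 1 uses at least a fraction $L^{-4}$ of
$G$. So there are labels $\ell_0,\ell_1$ such that with probability
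$\ge2^{-t}L^{-8}$ the tree fits with $\ell_i$ on stem $i$, for $i=0,1$. Let
$G_i$ contain the labels of $G$ related to $\ell_i$ but not to $\ell_{1-i}$,
and let $t_i=t(G_i,x_i)$. In the above event subtree $i$ fits $G_i$. The two
subtrees are independent, so $t_0+t_1\le t+8J$.

The sets $G_i$ are disjoint, so (\ref{DenseEqn}) gives
$\sum_i(x_i/x)(t-t_i-16J)\le3$. The two numbers $t+8J-t_i$ are nonnegative and
sum to at least $t+8J$. Hence the left side is at least $(t+8J)/4-24J$.
\end{proof}

Fix one labeling for each tree that fits $G$. Call a vector $(a_u:|u|<j)$
{\it live} if, conditioned on it, the tree fits $G$ with probability
$\ge L^{-101}$. By Lemma \ref{tLemma} at least a fraction $L^{-101}$ of the
vectors are live.

Given a live vector, draw a tree conditioned on that vector and on fitting $G$.
From each stem of depth $1,\ldots,j$ choose a {\it first} and a {\it second}
label, independently and uniformly. Let $v$ have depth $j$. Suppose a set
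$G'\subseteq G$ and a list of $O(J)$ of these stems have been specified in
advance. The {\it territory} of $v$ consists of the labels of $G'$ that are
related to the chosen labels of each listed stem $u$ that is a prefix of $v$,
and unrelated to those of every other listed stem.

\begin{lemma}\label{TerritoryLemma}
For $j=O(J)$ there is a value $\epsilon=\Theta(J^2/L)$ such that the following
holds with probability $\ge1-2^{-J^2}$. If subtree $v$ only uses labels of
$G'$, then its territory has size at least $(1-\epsilon)|G|x_v/x$.
\end{lemma}

\begin{proof}
Let $d=O(J)$ be the number of labels chosen on listed stems. A tuple
$\rho\in G^d$ determines a territory $G_\rho$. A subtree that only uses labels
of $G'$ lies in its territory. Every stem has at least $4^{-j}x/L$ nodes. So
the probability that subtree $v$ only uses $G'$ and $\rho$ is chosen is at most
\[ L^{101}\,2^{-t(G_\rho,x_v)}\,(4^jL/x)^d. \]
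Summing over the tuples with $t(G_\rho,x_v)>t^*$ gives at most
$L^{101}2^{-t^*}(4^jL^3)^d$. This is $\le2^{-J^2}$ for some $t^*=O(J^2)$. For
the other tuples apply (\ref{DenseEqn}).
\end{proof}

The next lemma is in the spirit of Kane and Tao's bound on the number of ways
that sets of a family can be split within the family \cite{KT}. Consider $m$
points, each placed at a binary string of length $k$, with an arbitrary joint
distribution. Let $\zeta^j$ be the vector of their prefixes of length $j$. Let
$\tau_u$ be the set of points having prefix $u$.

\begin{lemma}\label{EntropyLemma}
For $1\le j\le k$,
$\ \sum_{|u|=j}\Ent(\tau_u)\ge2\Ent(\zeta^j)-\Ent(\zeta^{j-1})$.
\end{lemma}

\begin{proof}
First take $m=1$, and let $p_u$ be the probability of prefix $u$. The left
side is $\Ent(\zeta^j)+\sum_u\psi(p_u)$, where $\psi(p)=-(1-p)\log(1-p)$. This
function is concave and $\psi(0)=0$. So siblings with probabilities $p,p'$ and
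$q=p+p'>0$ satisfy
\[ \psi(p)+\psi(p')\ \ge\ q\,(\psi(p/q)+\psi(p'/q))\ =\ q\,h_2(p/q). \]
The right sides sum to $\Ent(\zeta^j)-\Ent(\zeta^{j-1})$, as desired.

In general apply this case to point $i$, conditioned on the length $j$
prefixes of points $1,\ldots,i-1$, and sum over $i$. By the chain rule the
terms for $\zeta^j$ sum to $\Ent(\zeta^j)$. Conditioning cannot increase
entropy, so the terms for $\tau_u$ sum to at most $\Ent(\tau_u)$, and those
for $\zeta^{j-1}$ sum to at most $\Ent(\zeta^{j-1})$.
\end{proof}

\begin{theorem}\label{LowerThm}
Every ancestry labeling scheme has $|U|\ge n\log^{3/2-o(1)}n$. So its labels
have at least $\log n+(3/2-o(1))\log\log n$ bits.
\end{theorem}

\begin{proof}
Fix a large constant $k$ and let $F=\lfloor L^{3/2-156/k}\rfloor$. Implied
constants may depend on $k$. Call a set of pairwise related labels a
{\it chain}. The proof rests on two claims.

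\claim{1}{$G$ contains $F$ disjoint chains, each of size $\Omega(x/L)$.}

\claim{2}{A union $W\subseteq G$ of $F$ chains has size $O(|G|J^2/L)$.}

\noindent
Together with (\ref{MinEqn}) they give $|U|/n\ge|G|/x=\Omega(F/J^2)$. Since
$k$ is arbitrary the theorem follows.

\medskip\noindent{\bf Proof of Claim 1.}
Consider a live vector $a=(a_u:|u|<k)$. Apply Lemma \ref{TerritoryLemma} with
$j=k$, $G'=G$ and all stems listed. We can fix the tree and the first labels
so that, with probability $\ge1/2$ over the second labels, all $2^k$
territories satisfy the lemma's bound. Territories are disjoint, so in that
event they cover all but $2\epsilon|G|$ labels of $G$.

For $|v|=k$ let $S_v$ be the territory defined by the first labels alone. For
a shorter string $u$ let $S_u$ be the union of the $S_v$ with prefix $u$. The
sets $S_v$ are disjoint and contain the former territories. Hence they too
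cover all but $2\epsilon|G|$ labels, and
\begin{equation}\label{SizeEqn}
\bigl|\,|S_u|/|G|-x_u/x\,\bigr|\le3\epsilon.
\end{equation}
At least half the labels $\ell$ of stem $u$ occur as its second label in a
successful outcome. For such $\ell$, the set of labels of $G$ related to
$\ell$ agrees with $S_u$ on all the territories of that outcome. So it differs
from $S_u$ in at most $2\epsilon|G|$ labels.

Suppose two live vectors differ, and let $u$ be a shortest index where they
do. Their values of $x_{u0}$ differ by at least $4^{-k}x/Q$. Since
$\epsilon Q=O(J^{-2})$, (\ref{SizeEqn}) shows their sets $S_{u0}$ differ in
$\Omega(|G|/Q)$ labels.

We eliminate the errors by sampling. Draw $m=\lceil QJ^{3/2}\rceil$
independent uniform points of $G$. There are $2^{O(J)}$ pairs of vectors. So
with probability $1-o(1)$ the sample meets the difference just described, for
every pair. On the other hand $m\epsilon=o(1)$. By Markov's inequality we can
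fix a sample that meets all these differences, such that at least half the
live vectors have two further properties. Every sample point lies in some
$S_v$. On every stem $u$, at least a quarter of the labels are related to
exactly those sample points that lie in $S_u$.

Choose $a$ uniformly from these vectors, and place each sample point at the
string $v$ whose $S_v$ contains it. Then $\zeta^j$ determines $(a_u:|u|<j)$.
Since $a$ is uniform on at least a fraction $L^{-102}$ of all vectors,
\[ \Ent(\zeta^j)\ge(2^j-1)\log Q-102J. \]
Multiply Lemma \ref{EntropyLemma} by $2^{-j}$ and sum, using
$\Ent(\zeta^0)=0$:
\[ \sum_{j=1}^k2^{-j}\sum_{|u|=j}\Ent(\tau_u)
 \ \ge\ \frac32\sum_{j=1}^k2^{-j}\Ent(\zeta^j)
 \ \ge\ \frac32\bigl((k-1)\log Q-102J\bigr). \]
The weights on the left sum to $k$, and $\log Q=(1-o(1))J$. So some $u$ has
$\Ent(\tau_u)\ge\frac32(1-104/k)J$. Thus $\tau_u$ takes at least $F$ values.
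For each value, the stem $u$ of a corresponding tree supplies a chain of
$\Omega(x/L)$ labels that are related to exactly that set of sample points.
Chains for different values are disjoint.\hfill$\diamondsuit$

\medskip\noindent{\bf Proof of Claim 2.}
Take $j=\lceil7J\rceil$ and any live vector for depth $j$. Apply Lemma
\ref{TerritoryLemma} to each $v$ of depth $j$, with $G'=G-W$, listing the
nonempty prefixes of $v$ and their siblings. These territories are disjoint.
Since $2^j2^{-J^2}<1$, some outcome satisfies the lemma for every $v$.

Nodes in different subtrees of depth $j$ are unrelated, so a chain meets at
most one of these subtrees. (This use of chains goes back to \cite{ABR}.) The
subtrees meeting $W$ therefore have total size at most $F(2/3)^jx\le x/L$. The
others have total size at least $(1-(2j+1)/L)x$. Adding up their territories
gives $|G-W|\ge(1-O(J^2/L))|G|$.\hfill$\diamondsuit$

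\end{proof}

The proof only uses the symmetric relation. So it gives the same lower bound
on the order of a graph that contains the comparability graph of every
$n$-node rooted tree as an induced subgraph.

\appendix
\section{Subset sums of atoms}
\label{SumApp}
We prove Lemma \ref{HandLemma}. The argument adapts the method of Erd\H{o}s
and R\'enyi for random subset sums \cite{ER}, so that one choice of lengths
works for every hand. By scaling we can take digit $i=0$.

Let $\delta=10^{-4}$. Let $c$ be a large even constant and
$\gamma=\binom c{c/2}$. A halving divides $(2-2^{1-A})m$ atoms. Let $m$ be the
least multiple of $c2^A$ for which $d=(2-2^{1-A})m/c$ satisfies
$\gamma^d\ge D$. For large enough $A$ and $c$ we have $m\le0.5002\log D$ and
$h_2(2^{-A})\le\delta$. Choose the lengths of the $Am$ atoms in the patterns
independently and uniformly from $1,\ldots,D$. Let $R$ consist of 0 and
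$\lceil D^{3\delta}\rceil$ independent uniform elements of $[0,D)$.

\medskip\noindent{\em Proof of (ii):}
We have $\sum_{t\ge1}h_2(2^{-t})<3.16$. So the number of shapes of hands is at
most $A|R|\prod_t\binom m{m/2^t}\le A|R|2^{3.16m}\le D^{1.59}$. A given hand
has at most $|R|2^{2m}\le D^{1.001}$ halvings. Scrap has at most
$A|R|^22^{\delta m}\le D^{0.001}$ shapes.

\medskip\noindent{\em Proof of (i):}
Fix the patterns of a hand and the atoms it contains. Partition the atoms of
each age $0,\ldots,A-1$ into groups of $c$. This gives $d$ groups, and all
their lengths are independent. Let $\Sigma_j$ be the set of residues modulo
$D$ obtainable by choosing half of each of the first $j$ groups. It is the
union of $\gamma$ translates of $\Sigma_{j-1}$. The difference of any two of
the shifts is uniform and independent of $\Sigma_{j-1}$. So given the earlier
groups, the expected total size of the pairwise intersections of the
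translates is at most $\gamma^2|\Sigma_{j-1}|^2/D$.

Say step $j$ {\it fails} if $|\Sigma_{j-1}|\le D^{1-2\delta}$ and
$|\Sigma_j|<(1-1/d)\gamma|\Sigma_{j-1}|$. By Markov's inequality this has
conditional probability at most $\gamma dD^{-2\delta}\le D^{-\delta}$. So
$e=4/\delta$ or more steps fail with probability at most
$d^eD^{-4}\le D^{-3}$. The sizes $|\Sigma_j|$ never decrease. Hence with fewer
than $e$ failures,
\[ |\Sigma_d|\ \ge\ \min\{D^{1-2\delta},\ (1-1/d)^d\gamma^{d-e}\}
   \ =\ D^{1-2\delta}. \]
In that case a given residue is missing from $\Sigma_d+R$ with probability at
most $\exp(-D^\delta)$. There are at most $D^{1.59}$ hands to consider and $D$
residues. So with positive probability every hand attains every residue.

\end{document}
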